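# Optimal bounds on the line shape and the width of the radiative open-charm decay of $D^*_{(s)}\bar D^*_{(s)}$ molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** The photon spectrum of $Y\to D^*_{(s)}\bar D_{(s)}\gamma$ has been proposed as a test of the molecular assignment of $Y$, but it depends on a poorly known final-state interaction. We derive optimal bounds that require no knowledge of that interaction. For a zero-range molecule radiating through $D^*\to D\gamma$, with any contact rescattering, the inclusive radiative width is at least its tree-level value, and the three-body width is at most its value at infinite scattering length. Both bounds include recoil and extend to all moments of the spectrum. For interactions of arbitrary finite range, with a radiating core and further radiating channels, we find the optimal band for the line shape. We also construct a compact state that reproduces the tree-level line shapes of $Y(4140)$ and $Y(3930)$ within 1.3%.

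---

The structures $Y(4140)$ in $J/\psi\phi$ [1] and $Y(3930)$ in $J/\psi\omega$ [2] were interpreted in Ref. [3] as S-wave $D_s^*\bar D_s^*$ and $D^*\bar D^*$ molecules with $J^{PC}=0^{++}$ or $2^{++}$. LHCb later found $1^{++}$ for the former [4], so we use its original mass only as a benchmark. Identifying a molecule of this kind remains an open problem. In particular, heavy quark spin symmetry predicts a shallow $2^{++}$ partner $X_2$ of $X(3872)$ near the $D^*\bar D^*$ threshold [5].

Liu and Ke [6] applied Voloshin's spectator method [7] to $Y\to D^*_{(s)}\bar D_{(s)}\gamma$. They found a peak near the end point of the photon spectrum and proposed it as a molecular signature. Liang, Molina and Oset [8] added absolute rates and the $\bar D\gamma$ mass distribution. Both calculations are at tree level.

The closest earlier work is that of Albaladejo et al. [9], who included rescattering in $X_2\to D\bar D^*\gamma$. Their width depends strongly on an undetermined contact coupling in the $1^{+-}$ channel. The same difficulty occurs in $X(3872)\to D^0\bar D^0\pi^0$, where it has been handled by scanning a coupling [10,11]. Guo, Hanhart and Nefediev [12] have recently stressed that radiative decays of molecules can also depend on emission from short distances.

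In this work we replace such scans by optimal inequalities, which to our knowledge are new. We write $D^{(*)}$ for both strange and nonstrange mesons, sum over charge-conjugate modes, and distinguish three contributions.

- **Direct emission.** One constituent decays by $D^*\to D\gamma$ and the other is a spectator. This is the process of Refs. [6,8].
- **Rescattering.** After the same transition, the mesons interact. They may scatter, bind, or turn into other hadrons.
- **Other emission.** The photon comes from a compact core, a short-range current, a component with a different threshold, or $D^*\to D^*\gamma$.

We first treat direct emission and rescattering in the zero-range limit, and then all three contributions at finite range. Throughout, the mesons are stable and nonrelativistic, and the Coulomb force and the long-range tail of pion exchange are neglected.

Let $M$, $m_*$ and $m$ be the masses of $Y$, $D^*$ and $D$, and define

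$$
M_f=m+m_*,\quad \mu=\frac{mm_*}{M_f},\quad \beta=\frac{m_*}{M_f},\quad Q=M-M_f>0,\quad \kappa=\sqrt{m_*B},
$$

where $B=2m_*-M>0$ is the binding energy. For a photon of momentum $\vec k=\omega\vec n$, the internal energy of the $D^*\bar D$ pair is

$$
E=Q-\omega-\frac{\omega^2}{2M_f}. \tag{1}
$$

The end point of the three-body spectrum is at $E=0$.

If the spectator has momentum $\vec q$, the relative momentum of the pair is $\vec q+\vec K$, with $\vec K=\beta\vec k$. The wave function $\Psi(\vec q)=\sqrt{8\pi\kappa}/(q^2+\kappa^2)$ of Refs. [6,7] therefore leaves the $C$-odd pair in the state

$$
\chi(\vec r)=e^{i\vec K\cdot\vec r}\sqrt{\frac{\kappa}{2\pi}}\,\frac{e^{-\kappa r}}{r}. \tag{2}
$$

The magnetic dipole vertex is linear in $\vec k$ and independent of the meson momenta, so the polarization sum factors out. With $H$ the Hamiltonian of the final hadrons, the golden rule gives

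$$
\frac{d\Gamma}{d\omega}=C\omega^3S,\qquad S=\frac1\pi\,\mathrm{Im}\,G(E+i0),\qquad G(z)=\langle\chi|(H-z)^{-1}|\chi\rangle. \tag{3}
$$

This spectrum includes all final states reached by rescattering. Applying it to two free mesons at rest fixes

$$
C=\frac{2\Gamma_\gamma}{\omega_0^3}\Big(1+\frac{\omega_0}{m}\Big),\qquad \omega_0+\frac{\omega_0^2}{2m}=m_*-m, \tag{4}
$$

where $\Gamma_\gamma=\Gamma(D^*\to D\gamma)$. For $Y(3930)$ we use isospin-averaged masses. Then $\Gamma_\gamma$ is the mean of the neutral and charged widths, and the pair is the flavor combination produced by the photon vertex.

We describe the rescattering by the S-wave amplitude

$$
f(z)=-\frac{1}{h(z)+ip},\qquad p=\sqrt{2\mu z},\quad \mathrm{Im}\,p\ge0. \tag{5}
$$

By a *contact interaction* we mean any $h$ that is analytic with $\mathrm{Im}\,h\ge0$ in the upper half plane. We also require $h$ and $f$ to be real and analytic for real $z<-M_f$, which excludes states of negative mass. The case $f=0$ is included as a limit.

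This class contains any scattering length and any number of Castillejo–Dalitz–Dyson poles or bare levels [13]. It also contains open and closed coupled channels, because eliminating a channel adds a positive multiple of its own amplitude to $h$.

In the upper half plane $\mathrm{Im}(1/f)\le-\mathrm{Re}\,p$, so $\mathrm{Im}f\ge0$ and $|f|\le1/\mathrm{Re}\,p$. Since $h$ is nondecreasing below $-M_f$, we also have $f\to0$ as $z\to-\infty$. A function with nonnegative imaginary part in the upper half plane, real and analytic on a left half line and vanishing at $-\infty$, is the Cauchy transform of a positive measure [14]. Hence

$$
f(z)=\int_{-M_f}^{\infty}\frac{d\nu(E')}{E'-z},\qquad d\nu\ge0,\qquad d\nu\le\frac{dE'}{\pi\sqrt{2\mu E'}}\quad\text{for }E'\ge0. \tag{6}
$$

Above threshold, $d\nu/dE'=\mathrm{Im}f/\pi$ is fixed by the total S-wave cross section. Below threshold, $\nu$ describes bound states and lower channels. The unitary amplitude $f=i/p$, which has infinite scattering length, saturates the last inequality and has no weight below threshold.

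The kernel of $(H-z)^{-1}$ in the pair channel is

$$
\frac{\mu}{2\pi}\left[\frac{e^{ip|\vec r-\vec r'|}}{|\vec r-\vec r'|}+f(z)\frac{e^{ip(r+r')}}{rr'}\right].
$$

For the first term we use the fact that the autocorrelation of the bound-state wave function at separation $s$ is $e^{-\kappa s}$. The second term factorizes. The result is

$$
G(z)=\frac{2\mu}{(\kappa-ip)^2+K^2}+4\mu\kappa\,f\,I^2, \tag{7}
$$

$$
I=\int_0^\infty dr\,\frac{\sin Kr}{Kr}\,e^{-(\kappa-ip)r}=\frac1K\arctan\frac{K}{\kappa-ip}. \tag{8}
$$

Up to normalization, $I$ is the usual triangle integral [9–11]. It is real for $E<0$. For $E>0$ its real and imaginary parts are both positive:

$$
\mathrm{Re}\,I=\frac1{2K}\Big[\arctan\frac{p+K}{\kappa}-\arctan\frac{p-K}{\kappa}\Big],\qquad
\mathrm{Im}\,I=\frac1{4K}\ln\frac{\kappa^2+(p+K)^2}{\kappa^2+(p-K)^2}. \tag{9}
$$

The choices $f=0$ and $f=i/p$ give two reference spectra, supported on $E>0$:

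$$
S_0=\frac{4\mu\kappa\,p}{\pi[\kappa^2+(p-K)^2][\kappa^2+(p+K)^2]},\qquad
S_U=S_0+\frac{4\mu\kappa}{\pi p}\,\mathrm{Re}(I^2). \tag{10}
$$

The first is the spectator line shape in closed form.

Now let $\rho(\omega)$ be any nonnegative, nondecreasing, convex weight, and set

$$
\Gamma[\rho]=\int_0^\infty d\omega\,\rho(\omega)\frac{d\Gamma}{d\omega}.
$$

The weight $\rho=1$ gives the width, $\rho=\omega^n$ with $n=1,2,\dots$ gives the moments, and $\rho=\max(\omega-\omega_c,0)$ probes the spectrum above any energy $\omega_c$. Subscripts $0$ and $U$ refer to Eq. (10). Inserting Eq. (6) into Eq. (7) gives the sum rule

$$
\Gamma[\rho]=\Gamma_0[\rho]+C\int d\nu(E')\,A(E'),\qquad
A(E')=\frac{4\mu\kappa}{\pi}\int_0^\infty d\omega\,\rho\,\omega^3\,\mathrm{Im}\frac{I^2}{E'-E-i0}. \tag{11}
$$

The kernel $A$ does not depend on the final-state interaction. Although its integrand changes sign, we now show that $A\ge0$. It suffices to treat smooth $\rho$, since the other weights are limits of smooth ones.

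In momentum space,

$$
I=\int\frac{d\tau(\vec q)}{(\vec q+\vec K)^2/2\mu-z},\qquad d\tau=\frac{d^3q}{4\pi^2\mu\,(q^2+\kappa^2)}.
$$

The measure $d\tau$ is positive and independent of $\omega$. We combine the three denominators in Eq. (11) with Feynman parameters $x_1+x_2+x_3=1$ and use $\mathrm{Im}[2/(\mathcal D-i0)^3]=\pi\delta''(\mathcal D)$. The combined denominator is

$$
\mathcal D(\omega)=\sum_{i=1}^2x_i\frac{\vec p_i^{\,2}}{2\mu}+x_3E'-E\equiv a\omega^2+b\omega+c,\qquad \vec p_i=\vec q_i+\beta\omega\vec n,
$$

with $a>0$. Thus

$$
A(E')=4\mu\kappa\int d\tau_1\,d\tau_2\,dx_1dx_2\;\Phi''(c),\qquad
\Phi(c)=\int_0^\infty d\omega\,\rho\,\omega^3\,\delta(a\omega^2+b\omega+c), \tag{12}
$$

where the derivatives are taken at fixed $a$ and $b$. It remains to show that $\Phi''\ge0$.

The slope of $\mathcal D$ is

$$
u\equiv2a\omega+b=1+\frac{\omega}{M_f}+\frac{\vec n\cdot(x_1\vec p_1+x_2\vec p_2)}{m}.
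$$

Wherever $\omega\ge0$ and $\mathcal D\le0$, we have $\sum_ix_i\vec p_i^{\,2}\le2\mu(Q+x_3M_f)$. The Cauchy–Schwarz inequality then gives

$$
|x_1\vec p_1+x_2\vec p_2|^2\le2\mu(1-x_3)(Q+x_3M_f)\le2\mu Q+\frac{mm_*}{2}<m^2. \tag{13}
$$

The last step holds because $Q<m_*-m$, which makes $2\mu Q+mm_*/2<0.62\,m^2$ for both $D$ and $D_s$ mesons. Therefore $u>0$ at all such points.

If $c>0$, there is no positive root, because the first one would have $u\le0$. Then $\Phi=0$. If $c<0$, then $b=u(0)>0$ and there is exactly one positive root $\omega$. At this root $d\omega/dc=-1/u$ and $\Phi=\rho\,\omega^3/u$, so

$$
-\Phi'(c)=\rho'(\omega)\,\frac{\omega^3}{u^2}+\rho(\omega)\,\frac{\omega^2(4a\omega+3b)}{u^3}. \tag{14}
$$

Both fractions vanish at $\omega=0$ and increase with $\omega$:

$$
\frac{d}{d\omega}\frac{\omega^3}{u^2}=\frac{\omega^2(2a\omega+3b)}{u^3},\qquad
\frac{d}{d\omega}\frac{\omega^2(4a\omega+3b)}{u^3}=\frac{6b\,\omega(a\omega+b)}{u^4}.
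$$

The factors $\rho$ and $\rho'$ are nonnegative and nondecreasing. Hence $\Phi$ and $\Phi'$ are continuous at $c=0$, and $\Phi''\ge0$. This proves $A\ge0$.

The integrals converge absolutely, including the one over $\nu$. Indeed, $\Phi''$ is bounded and vanishes for $c>0$, and the part of the Feynman simplex with $c\le0$ has area at most a constant times $[(q_1^2+\kappa^2)(q_2^2+\kappa^2)(|E'|+Q)]^{-1}$.

For the upper bound, let $\Gamma_{\rm cont}[\rho]$ be the part of $\Gamma[\rho]$ with $E>0$. It contains all $D^*\bar D\gamma$ events. In Eq. (11), a point $E'>0$ contributes its full $A(E')$ to $\Gamma_{\rm cont}$, since $I$ is real for $E<0$. A point $E'<0$ contributes through

$$
\mathrm{Im}\frac{I^2}{E'-E}=\frac{2\,\mathrm{Re}\,I\;\mathrm{Im}\,I}{E'-E}<0,
$$

by Eq. (9). Dropping these negative terms, and using $A\ge0$ with the last inequality of Eq. (6), we find

$$
\Gamma_{\rm cont}[\rho]\le\Gamma_0[\rho]+C\int_0^\infty\frac{A(E')\,dE'}{\pi\sqrt{2\mu E'}}=\Gamma_U[\rho].
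$$

We have thus proved the following.

- **Bounds on the width and the moments.** For the state (2), every contact interaction, and every nonnegative, nondecreasing, convex $\rho$,

$$
\boxed{\;\Gamma[\rho]\ge\Gamma_0[\rho],\qquad \Gamma_{\rm cont}[\rho]\le\Gamma_U[\rho].\;} \tag{15}
$$

The bounds are attained by $f=0$ and $f=i/p$, respectively, so neither can be improved. If the pair couples to no state below its threshold, then $\Gamma_0\le\Gamma\le\Gamma_U$. If instead the rate below the end point is smaller than $\Gamma_0$, at least the missing rate must appear as photons beyond the end point.

If the molecular probability is $X$ [15] and the rest of the state does not radiate into these channels, all rates scale with $X$. Equation (15) then gives $\Gamma_{\rm cont}/\Gamma_U\le X\le\Gamma/\Gamma_0$.

The lower bound also survives at finite range in the following case. Set $K=0$, take any $\Psi(\vec q)\ge0$, and take a separable attraction $-\lambda|v\rangle\langle v|$ with $\lambda>0$ and $v(\vec q)\ge0$. Then $d\tau$ is replaced by a positive measure proportional to $v\Psi\,d^3q$, and $f$ by $\lambda+\lambda^2\langle v|(H-z)^{-1}|v\rangle$. The second term is treated as above. The first has two denominators and gives $-\Phi'\ge0$ in place of $\Phi''$.

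We next bound the line shape itself, allowing every kind of emission. Suppose that the hadrons move freely at separations $r>R$. Inside $R$, the self-adjoint Hamiltonian and its degrees of freedom are arbitrary, and all partial waves may interact.

The state $\chi$ in Eq. (3) now consists of an interior part $\chi_{\rm in}$, with squared norm $w$, and exterior radial functions $\chi_\alpha(r)$. The index $\alpha$ labels channels, spins and partial waves. The $\chi_\alpha$ follow from the S-wave tails of $Y$ and the meson magnetic couplings, as in Eq. (2). Each is real once a constant phase is removed.

We take $z=E+i\epsilon$ with $\epsilon>0$, so that $S=\mathrm{Im}\,G/\pi$ is folded with a Lorentzian. For $\epsilon\ll B$, this describes the average over the mass of a state $Y$ of width $2\epsilon$.

Let $e_\alpha$ be the decaying solution of the free radial equation at energy $z$, with unit norm on $r>R$ and $e_\alpha(R)>0$. Define

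$$
F_\alpha=\int_R^\infty dr\,\chi_\alpha e_\alpha.
$$

Let $\phi_\alpha^{\rm hw}$ solve the free radial equation with source $\chi_\alpha$ and a hard wall at $R$. Set $G_{\rm hw}=\sum_\alpha\langle\chi_\alpha|\phi^{\rm hw}_\alpha\rangle$ and $S_{\rm hw}=\mathrm{Im}\,G_{\rm hw}/\pi$. None of these quantities depends on the interior dynamics.

- **Band for the line shape.** For every such Hamiltonian,

$$
\boxed{\;S_{\rm hw}-\frac{1}{\pi\epsilon}\sum_\alpha(\mathrm{Im}F_\alpha)^2\;\le\;S\;\le\;S_{\rm hw}+\frac1{\pi\epsilon}\Big[\sum_\alpha(\mathrm{Re}F_\alpha)^2+w\Big].\;} \tag{16}
$$

Both edges are optimal at each photon energy. The lower edge does not depend on how strongly the core radiates.

The proof adapts Weyl's circle construction [16] to the Lorentz transform of a response function [17]. Related disks bound smeared spectral functions in lattice QCD [18].

Put $\phi=(H-z)^{-1}\chi$. Outside $R$ its components are $\phi_\alpha=\phi^{\rm hw}_\alpha+d_\alpha e_\alpha$, with some constants $d_\alpha$. Apply Green's identity to $e_\alpha$ with $\phi_\alpha^{\rm hw}$, and then with the complex conjugate of $\phi_\alpha^{\rm hw}$. With $\mu_\alpha$ the reduced mass, this gives

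$$
F_\alpha=\frac{e_\alpha(R)\,\phi_\alpha^{{\rm hw}\,\prime}(R)}{2\mu_\alpha},\qquad
F_\alpha-2i\epsilon\langle\phi^{\rm hw}_\alpha|e_\alpha\rangle=F_\alpha^*. \tag{17}
$$

Self-adjointness gives $\mathrm{Im}\,G=\epsilon\|\phi\|^2$ and $\mathrm{Im}\,G_{\rm hw}=\epsilon\|\phi^{\rm hw}\|^2$. We subtract these two relations and use Eq. (17) together with

$$
G-G_{\rm hw}=\sum_\alpha F_\alpha d_\alpha+\langle\chi_{\rm in}|\phi_{\rm in}\rangle. \tag{18}
$$

In terms of the vectors $V=(d_\alpha,\phi_{\rm in})$ and $N=(F_\alpha,\chi_{\rm in})$, the result is $\epsilon\|V\|^2=\mathrm{Im}\langle N|V\rangle$. Equivalently,

$$
\Big\|V-\frac{iN}{2\epsilon}\Big\|=\frac{\|N\|}{2\epsilon}. \tag{19}
$$

Equation (18) is a linear functional of $V$ with norm $\|N\|$. Hence

$$
\Big|G-G_{\rm hw}-\frac{i}{2\epsilon}\Big(\sum_\alpha F_\alpha^2+w\Big)\Big|\le\frac1{2\epsilon}\Big(\sum_\alpha|F_\alpha|^2+w\Big).
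$$

Taking imaginary parts proves Eq. (16).

To show optimality, decouple the interior and impose $\phi_\alpha'(R)=\lambda_\alpha\phi_\alpha(R)$ with real $\lambda_\alpha$. Then

$$
d_\alpha=\frac{\phi_\alpha^{{\rm hw}\,\prime}(R)}{\lambda_\alpha e_\alpha(R)-e_\alpha'(R)}.
$$

This Möbius map takes the real line, including infinity, onto the whole circle $|d_\alpha-iF_\alpha/2\epsilon|=|F_\alpha|/2\epsilon$. Each term of Eq. (16) can therefore be saturated independently. The required $\lambda_\alpha$ depends only on the channel and the orbital angular momentum, so rotational invariance is preserved.

Finally, let $\chi_{\rm in}$ be a single level. It contributes $w/\pi\epsilon$ when placed at $E$, and its contribution tends to zero when it is moved far away. This establishes both edges. The extremal Hamiltonian depends on the photon energy, so an edge need not itself be a possible line shape.

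The band takes a closed form for the single tail $\sqrt X\chi$ of Eq. (2) as $R\to0$. For $L\ge1$, the normalized $e_\alpha$ concentrate at the origin and $F_\alpha\to0$. For $L=0$, we have $F^2=4X\kappa\,(\mathrm{Im}\,p)\,I^2$. Using $\epsilon=\mathrm{Re}\,p\;\mathrm{Im}\,p/\mu$, we obtain

$$
X\Big[S_0-\frac{4\mu\kappa\,(\mathrm{Im}\,I)^2}{\pi\,\mathrm{Re}\,p}\Big]\le S\le X\Big[S_0+\frac{4\mu\kappa\,(\mathrm{Re}\,I)^2}{\pi\,\mathrm{Re}\,p}\Big]+\frac{w}{\pi\epsilon}. \tag{20}
$$

Here $\pi S_0$ is the imaginary part of the first term of Eq. (7) at complex $z$.

We now apply these results. The size of the bounds (15) is easiest to see in the static limit, $K=0$ and $E=Q-\omega$. There, with $t=p/\kappa$,

$$
S_0\,dE=\frac4\pi\frac{t^2\,dt}{(1+t^2)^2},\qquad S_U\,dE=\frac4\pi\frac{dt}{(1+t^2)^2}.
$$

Let $\xi=\sqrt{2\mu Q}/\kappa$. Integrating against $(1-t^2/\xi^2)^3$ from $0$ to $\xi$ gives $\Gamma_{0,U}=CQ^3W_{0,U}$, where

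$$
W_0=\frac{2}{15\pi\xi^6}\Big[15(1+\xi^2)^2(\xi^2+7)\arctan\xi-105\xi-190\xi^3-81\xi^5\Big], \tag{21}
$$

$$
W_U=\frac{2}{3\pi\xi^6}\Big[3(1+\xi^2)^2(\xi^2-5)\arctan\xi+15\xi+22\xi^3+3\xi^5\Big]. \tag{22}
$$

**Table I.** Values of Eqs. (21) and (22). Masses are in MeV. The last two rows refer to a purely neutral molecule.

| State | $m$, $m_*$ | $\xi$ | $W_0$ | $W_U$ | $W_U/W_0$ |
|---|---|---|---|---|---|
| $Y(4140)$, $M=4143$ | 1968.35, 2112.2 | 0.860 | 0.029 | 0.44 | 15 |
| $Y(3930)$, $M=3930$ | 1867.2, 2008.6 | 0.774 | 0.023 | 0.40 | 18 |
| $D^{*0}\bar D^{*0}$, $B=1$ | 1864.84, 2006.85 | 11.7 | 0.71 | 0.98 | 1.4 |
| $D^{*0}\bar D^{*0}$, $B=0.1$ | 1864.84, 2006.85 | 37.0 | 0.90 | 1.00 | 1.1 |

For a shallow molecule the two bounds are close. They also merge when recoil is kept, since

$$
\Gamma_U-\Gamma_0=\frac{4\kappa C}{\pi}\int_0^{\sqrt{2\mu Q}}dp\,\frac{\omega^3\,\mathrm{Re}(I^2)}{1+\omega/M_f}=O(\kappa).
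$$

The estimate follows from Eq. (9), which leaves at most a squared logarithm in the integrand as $\kappa\to0$. In this limit both widths tend to $2\Gamma_\gamma$.

The band narrows in the same way. At the spectator peak $p=K$, with $X=1$, $w=0$ and $\epsilon\to0$, Eq. (20) reads

$$
1-\frac{(1+y^2)\ln^2(1+y^2)}{y^4}\le\frac{S}{S_0}\le1+\frac{4(1+y^2)\arctan^2y}{y^4},\qquad y=\frac{2K}{\kappa}. \tag{23}
$$

For $D^{*0}\bar D^{*0}$, this interval is $[0.37,\,1.71]$ at $B=1$ MeV and $[0.79,\,1.09]$ at $B=0.1$ MeV.

The two states of Ref. [6] are bound by more than 80 MeV, and for them the zero-range wave function is only a model. Within it, the static limit gives

$$
Y(4140):\quad\Gamma_0\simeq0.006\,\Gamma_\gamma,\quad\Gamma_U\simeq0.085\,\Gamma_\gamma,
$$

$$
Y(3930):\quad\Gamma_0\simeq0.003\,\Gamma_\gamma,\quad\Gamma_U\simeq0.054\,\Gamma_\gamma.
$$

Rescattering can thus raise these widths by more than an order of magnitude. Even so, the lattice value $\Gamma(D_s^*\to D_s\gamma)=0.066(26)$ keV [19] limits the three-body width of $Y(4140)$ in this model to about 6 eV.

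At such binding energies the tree-level shape is not specific to a molecule. Consider a compact $Y$ with no $D^*\bar D^*$ component. Let it radiate into a compact $1^{+-}$ level of bare energy $\kappa^2/2\mu$, which decays to S-wave $D^*\bar D$ with Flatté coupling $\kappa/\mu$ [20]. Then

$$
G(z)=\frac{w}{\kappa^2/2\mu-z-i\kappa p/\mu}=\frac{2\mu w}{(\kappa-ip)^2}. \tag{24}
$$

This is exactly $w$ times the first term of Eq. (7) at $K=0$, for every $\epsilon$. For $Y(4140)$, the required bare energy is 84 MeV above threshold and the coupling is 0.41.

With recoil kept in the molecular spectrum, the ratio at real $p$ is

$$
\frac{S_{\rm compact}}{wS_0}=1+\frac{2K^2(\kappa^2-p^2)+K^4}{(\kappa^2+p^2)^2}. \tag{25}
$$

Since $K^2/\kappa^2<0.0061$ for both states, this differs from one by less than 1.3% over the whole spectrum. Observing the predicted peak would therefore not establish the molecular assignment without independent information on the $1^{+-}$ channel.

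In summary, we have bounded the effect of an unknown final-state interaction on the radiative open-charm decay of a $D^*_{(s)}\bar D^*_{(s)}$ molecule. For the wave function and photon vertex of Ref. [6], the positive sum rule (11) makes the tree-level width the exact minimum of the inclusive width, and the unitary-limit width the exact maximum of the three-body width. These two bounds do not cover additional radiating channels, such as the $D^*\to D^*\gamma$ loop of Ref. [9]. The optimal band (16) does cover them, together with a radiating core and any finite range. A spectrum below that band excludes the assumed molecular tail, whatever the short-distance dynamics.
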